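\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fL}{\mathfrak L}
\newcommand{\No}{\mathrm N}
\newcommand{\tL}{{\tilde L}}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Capi}{\mathrm{Cap}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\title{Principalization of ideals in cyclic extensions of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L/K$ be a finite extension of number fields, $\m$ any modulus of $L$, and $S$ any finite set of places of $K$. Unless $K$ is totally real and $L$ contains a CM field, we construct a \emph{cyclic}, tamely ramified extension $F/K$, totally split at $S$, such that the whole ray class group of $L$ modulo $\m$ principalizes in $LF$. In the remaining case we determine, for large $S$, the classes that can principalize in this way, and one cyclic extension again suffices for all of them. This strengthens the abelian principalization theorems of Gras, Kurihara, Bosca and Jaulent.
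\end{abstract}

\bigskip
\centerline{A -- INTRODUCTION}
\medskip

Given an extension $L/K$ of number fields, one may try to make the ideals of $L$ principal by composing $L$ with an extension $F$ of the smaller field $K$. Two questions arise: which classes can be killed, and how simple can $F/K$ be?

Gras \cite{G1} raised the problem for abelian $F/K$ and treated abelian $L/K$ under conditions on the signature. Kurihara \cite{Ku} solved it for $L$ totally real and $K=\Q$. Bosca \cite{Bo} proved that an abelian $F/K$, split at infinity, kills the class group of $L$ whenever an infinite place of $K$ is totally split in $L$. Under the same hypothesis, Jaulent \cite{Ja} obtained the ray class groups of squarefree modulus. Bosca and Jaulent deal with one class at a time and take the compositum of the resulting fields, so their $F/K$ is far from cyclic. Their count of invariant ideals spends one independent unit on each ramified prime but one. It therefore does not handle a class group of large rank inside a single cyclic extension.

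We show here that $F/K$ can be taken cyclic, for every modulus, and totally split at any given finite set $S$. We make no hypothesis on $L/K$. For large $S$, our cyclic extension kills every class that is killed by some extension split at $S$, abelian or not, and we describe these classes.

We build a cyclic $p$-extension in two stages. Two primes give its lower layers. Further primes, ramified only in the upper layers, then tie the generators of the class group into a chain of relations, and a unit is needed only to start the chain.

Several ideas come from earlier work. The use of Herbrand's theorem and Kummer duality to prescribe residues of units is Bosca's. The criterion of step (2) is modelled on the link between capitulation and finite submodules in Iwasawa theory \cite{Oz}; see also \cite{G2} for the role of the algebraic norm. The residue symbols of a prime at its own conjugates, called spins in \cite{FIMR}, escape the \v Cebotarev theorem. We get around them by using two primes with equal spins. This device goes back to Shafarevich (see \cite[Ch.~IX, \S5]{NSW}), and our density argument follows the doubling method of Khare, Larsen and Ramakrishna \cite{KLR}.

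Gras \cite{G2} conjectures that the $p$-class group of a totally real field $L$ principalizes in $L(\mu_\ell)$ for infinitely many primes $\ell$. We do not prove this. The number of primes that we use grows linearly with the rank of a ray class group, and with prescribed splitting such growth cannot be avoided (see the Complement).

\bigskip
\centerline{B -- MAIN THEOREM AND COROLLARIES}
\medskip

\emph{Notation:} For a number field $M$, let $J_M$ be the id\`ele group and $C_M=J_M/M^\times$. A modulus $\m$ of $L$ consists of a nonzero integral ideal and a set of real places. It extends to $M\supset L$ by extending the ideal and taking all real places above the given ones. We write $U_M^\m$ for the unit id\`eles congruent to $1$ modulo $\m$, and $\Cl_M^\m=J_M/M^\times U_M^\m$. A class of $\Cl_L^\m$ \emph{principalizes} in $M$ if its image in $\Cl_M^\m$ is trivial.

\emph{Definition:} We say that $L/K$ is in the \emph{CM case} if $K$ is totally real and $L$ contains a CM field. Then $L$ has a largest CM subfield $E$, whose maximal real subfield $E^+$ contains $K$, and we put
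$$\mathcal J=\{\mathbf x\in J_L \mid \No_{L/E}\,\mathbf x\in E^\times J_{E^+}\}.$$
Otherwise we put $\mathcal J=J_L$. Let $\Capi^\m_{L/K}$ be the image of $\mathcal J$ in $\Cl_L^\m$. Outside the CM case it is the whole of $\Cl_L^\m$.

\textbf{Main Theorem.} \emph{Let $L/K$ be a finite extension of number fields, $\m$ a modulus of $L$, and $S$ a finite set of places of $K$ containing the infinite ones.}

\emph{(i) There is a cyclic, tamely ramified extension $F/K$, totally split at $S$, such that every class of $\Capi^\m_{L/K}$ principalizes in $LF$.}

\emph{(ii) Suppose that $S$ contains a certain finite set depending only on $L/K$ and $\m$. Then no other class principalizes in $LF'$, for any finite extension $F'/K$ totally split at $S$.}

\textbf{Complement.} \emph{Let $p$ be a prime number, $\tL$ the Galois closure of $L/K$, and $\m=m\infty$ with $m$ a positive integer. The $p$-part of $\Capi^\m_{L/K}$ is killed by a $p$-extension $F/K$ as in (i) with at most}
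$$2\rk_p\Cl^\m_\tL+4[\tL:K]+6$$
\emph{ramified primes. Conversely, if a cyclic extension of $K$ with $t$ ramified primes, totally split at the places dividing $\m$, kills the $p$-part of $\Cl_L^\m$, then}
$$t\,[L:K]\ \ge\ \rk_p\Cl_L^\m-2\rk_p\Cl_L-\rk_p\mathcal O_L^\times .$$

\textbf{Corollary 1} ($K=\Q$). \emph{Let $L$ be a number field with no CM subfield, for instance a field with a real place. There is a real cyclic field $F$, of squarefree conductor prime to any given positive integer, such that every ideal of $L$ becomes principal in $LF$.}

\textbf{Corollary 2.} \emph{The following are equivalent:}

\emph{(a) $L/K$ is not in the CM case;}\\
\emph{(b) for all $\m$ and $S$, the group $\Cl_L^\m$ principalizes in $LF$ for some cyclic $F/K$ totally split at $S$;}\\
\emph{(c) for all $\m$ and $S$, the same holds for some finite $F/K$ totally split at $S$.}

If an infinite place of $K$ is totally split in $L$, then (a) holds. So Corollary 2 contains the theorems of Bosca and Jaulent, with ``cyclic'' in place of ``abelian''.

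\textbf{Corollary 3.} \emph{Let $\mathcal L$ be an algebraic extension of the maximal abelian extension of $K$ totally split at $S$. If $K$ has a complex place, or if $\mathcal L$ contains no CM field, every finitely generated ideal of the ring of integers of $\mathcal L$ is principal.}

\bigskip
\centerline{C -- PROOFS}
\medskip

{\large\bf I. Preliminaries to the proof of the main theorem}

\textbf{(1) Reductions and notation.}

To prove (i) we may enlarge $\m$ and $S$, so we take $\m=m\infty$. Cyclic extensions of coprime degrees have a cyclic compositum. We therefore fix a prime $p$ and look for a $p$-extension killing the $p$-part of $\Capi^\m_{L/K}$. Write $A_M$ for the $p$-part of $\Cl_M^\m$, regarded as a quotient. Classes and divisors are often written additively.

Put $G=\Gal(\tL/K)$ and $H=\Gal(\tL/L)$, and let $s_G,s_H\in\Z[G]$ be the sums of their elements. In the CM case put also $H_0=\Gal(\tL/E)$ and $H^+=\Gal(\tL/E^+)$, and let $\sgn:H^+\to\{\pm1\}$ have kernel $H_0$.

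Represent each $c\in\Capi^\m_{L/K}$ of $p$-power order by an id\`ele $\mathbf c\in\mathcal J$ congruent to $1$ modulo $\m$, and let $\mathfrak a$ be its ideal. With $h=|A_L|$ we have $\mathfrak a^h=(\alpha_0)$, where $\alpha_0\equiv1\bmod\m$. In the CM case write $\No_{L/E}\mathbf c=s\,\mathbf c^+$, with $s\in E^\times$ and $\mathbf c^+\in J_{E^+}$. Enlarge $S$ so that:

$\bullet$ it contains the places dividing $mp$ and those ramified in $\tL$;\\
$\bullet$ the primes above $S$ generate $\Cl_\tL$, and their decomposition groups generate $G$;\\
$\bullet$ all the $\mathbf c$, $s$, $\mathbf c^+$ are units outside $S$.

We use genus theory in the following form. Let $M'/M$ be a cyclic $p$-extension with generator $\gamma$. Since $\hat H^{-1}(M'/M,C_{M'})=0$,
\begin{equation}\label{genus}
\No:\ C_{M'}/(\gamma-1)C_{M'}\ \xrightarrow{\ \sim\ }\ \ker\big(C_M\to\Gal(M'/M)\big).
\end{equation}
In particular $A_{M'}/(\gamma-1)A_{M'}$ embeds in the $p$-part of $C_M/\No U^\m_{M'}$. If $M'/M$ is tame, is split at $\m$, and has $t$ ramified primes, Nakayama's lemma then shows that $A_{M'}$ is generated by $\rk_pA_M+t$ elements over $\Z_p[\gamma]$.

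\textbf{(2) A criterion for principalization.}

Put $\Lambda=\Z_p[[T]]$, $\gamma=1+T$, $\omega_k=\gamma^{p^k}-1$ and $\nu_k=\omega_k/T$. Note that $\nu_n/\nu_k\in(p,T)^{n-k}$ for $n\ge k\ge0$.

\textbf{Lemma 1.} \emph{Let $X$ be a finite $\Lambda$-module with $t$ generators, killed by $\omega_n$. Let $I$ be a submodule killed by $\omega_k$, and let $x\in X$. Suppose that}
$$p^aX\subset I+TX,\qquad p^ax\in TX,\qquad T^bx\in I+T^{b+1}X.$$
\emph{If $n$ is large enough in terms of $a,b,k,t$, then $\nu_nx=0$.}

\emph{Proof.} Adding an element of $TX$ to $x$ does not change $\nu_nx$, so we may assume $T^bx\in I$. Then $y=\nu_kx$ is killed by $T^{b+1}$.

Since $\omega_k\equiv p^kT\bmod T^2$, we have $p^{a+k}TX\subset p^kTI+T^2X\subset T^2X$. The kernel of $T$ on $TX$ has the same order as $TX/T^2X$, hence at most $p^{(a+k)t}$. So the kernel of $T^{b+1}$ on $TX$ has order at most $p^{(a+k)t(b+1)}$, and it contains $p^ay$. Thus $y$ is killed by a power of $(p,T)$ depending only on $a,b,k,t$. For large $n$ it is killed by $\nu_n/\nu_k$. \hfill$\square$

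\textbf{(3) Pairs of primes with prescribed residue symbols.}

In this step $B/K$ is any finite Galois extension, with group $\Delta$. Let $w$ be the number of roots of unity of $p$-power order in $B$, and $q$ a power of $p$ divisible by $w$. Fix a primitive $q$th root of unity $\zeta$, and put $B'=B(\zeta)$ and $R=(\Z/q)[\Delta]$. By the definition of $w$, some automorphism of $\overline\Q/B$ raises $\zeta$ to a power $1+wu$ with $p\nmid u$. We call it $g_w$.

For $\phi\in\Gal(B'^{\,ab}/B')$ and $x\in B^\times$, define
$$\phi(x^{1/q})=\zeta^{\log_\phi x}\,x^{1/q},\qquad \Log_\phi x=\sum_{\delta\in\Delta}\log_\phi(\delta^{-1}x)\,\delta\in R .$$
The map $\Log_\phi$ is $\Delta$-linear. Call a prime $\fQ\nmid p$ of $B'$ \emph{split} if the prime of $K$ below it is totally split in $B'$, and write $\q$ for the prime of $B$ below it. On the local units at $\q$ define $\log_\fQ$ by $x^{(\No\fQ-1)/q}\equiv\zeta^{\log_\fQ x}\bmod\fQ$, and form $\Log_\fQ$ as above.

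Let $*$ be the linear involution of $R/wR$ with $\delta^*=\mathrm{cyc}(\delta)\,\delta^{-1}$, where $\mathrm{cyc}$ gives the action on $\mu_w$. Put
$$\mathcal D=\{(\lambda,\lambda')\in R^2\mid\lambda\equiv\lambda'^{\,*}\bmod w\},$$
a group of order $|R|\,|wR|$. Let $\aug$ denote the augmentation.

\textbf{Lemma 2.} \emph{Let $V$ be a finite set of places of $K$, and $\phi_1,\dots,\phi_r\in\Gal(B'^{\,ab}/B')$. Suppose that $\phi_i$ restricts on $B^{ab}$ to the Artin symbol of an id\`ele $\mathbf j_i$ of $B$ supported above $V$. Suppose also that all the local Hilbert symbols $(\mathbf j_i,\delta\mathbf j_j)_v$ of order $w$ are trivial.}

\emph{Then there are $\sigma_i\in R$, with $\aug\sigma_i=0$ and $(\sigma_i,\sigma_i)\in\mathcal D$, having the following property. Let $(\lambda_i,\lambda_i')\in\mathcal D$ be arbitrary. There exist split primes $\fQ_i,\fQ_i'$ above $2r$ distinct primes of $K$ outside $V$, elements $\pi_i,\pi_i'\in B^\times$, and a character $\psi:C_K\to\Z/q$, such that:}

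\emph{(a) $\psi$ is split at $V$ and unramified outside these $2r$ primes; on the local units at these primes it equals $\log_{\fQ_i}$ and $-\log_{\fQ_i'}$ respectively;}

\emph{(b) $\Log_{\fQ_i}x=\Log_{\fQ_i'}x=\Log_{\phi_i}x$ for every $V$-unit $x$ of $B$;}

\emph{(c) the id\`eles $\pi_i\mathbf j_i$ and $\pi_i'\mathbf j_i$ have ideals $\q_i$ and $\q_i'$, are congruent to $1$ modulo $\m$, and are $q$th powers above $V$;}

\emph{(d) for $\delta\ne1$, both $\log_{\fQ_i}(\delta^{-1}\pi_i)$ and $\log_{\fQ_i'}(\delta^{-1}\pi_i')$ equal the coefficient of $\delta$ in $\sigma_i$;}

\emph{(e) $\Log_{\fQ_i}\pi_i'=\lambda_i$ and $\Log_{\fQ_i'}\pi_i=\lambda_i'$; for $j\ne i$, the maps $\Log_{\fQ_j}$ and $\Log_{\fQ_j'}$ vanish on $\pi_i$ and $\pi_i'$.}

\emph{Proof.} We may enlarge $V$. Assume that it contains the places dividing $mp\infty$, those ramified in $B$, and generators of $\Cl_K$. By Chevalley's theorem \cite{Ch}, the units of $B$ congruent to $1$ modulo a suitable integer are $q$th powers. Enlarging $V$ again, we get an open subgroup $W=\prod W_v$ of $U_B^\m$ with $B^\times\cap W\subset B^{\times q}$, where $W_v$ consists of $q$th powers above $V$ and is the full unit group elsewhere.

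Let $H_W$ be the class field of $W$. Let $\Omega$ be generated over $B'$ by $H_W$ and the $q$th roots of the $V$-units of $B$. It is Galois over $B$, abelian over $B'$, and unramified outside $V$. Let $\mathcal P_i$ be the set of split primes outside $V$ with Frobenius $\phi_i$ in $\Omega/B'$. It has positive Dirichlet density, and its members satisfy (b). For $\fQ\in\mathcal P_i$, a uniformizer $\varpi_\q$ and $\mathbf j_i$ have the same class modulo $B^\times W$. So there is $\pi_\fQ\in B^\times$ with $\pi_\fQ\mathbf j_i\in\varpi_\q W$. It is unique up to the $q$th power of a unit, and it satisfies (c).

\emph{Reciprocity.} Let $\fQ\in\mathcal P_i$, $\fQ'\in\mathcal P_j$ and $\delta^{-1}\q'\ne\q$. The Hilbert symbols of order $w$ of $\pi_\fQ$ and $\delta^{-1}\pi_{\fQ'}$ are trivial above $V$, by (c) and the hypothesis. The product formula gives
\begin{equation}\label{rec}
\log_\fQ(\delta^{-1}\pi_{\fQ'})\equiv\mathrm{cyc}(\delta)^{-1}\log_{\fQ'}(\delta\pi_\fQ)\pmod w .
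\end{equation}
Hence $\langle\fQ,\fQ'\rangle:=(\Log_\fQ\pi_{\fQ'},\,\Log_{\fQ'}\pi_\fQ)$ lies in $\mathcal D$ when $\fQ,\fQ'$ are above distinct primes of $K$.

\emph{Equidistribution.} Let $\fQ_1,\dots,\fQ_t\in\mathcal P_i$ lie above distinct primes of $K$. We claim that the family $(\langle\fQ_a,\fQ\rangle)_{a\le t}$ is equidistributed in $\mathcal D^t$ as $\fQ$ runs through $\mathcal P_j$.

Let $W'$ be the kernel of the surjection $(-\Log_{\fQ_a})_a:W\to R^t$. It contains $B^\times\cap W$, so this map identifies $\Gal(H_{W'}/H_W)$ with $R^t$. Let $\Omega'$ be generated over $\Omega$ by $H_{W'}$ and the $q$th roots of the $\delta\pi_{\fQ_a}$. Embed $\mathcal G=\Gal(\Omega'/\Omega)$ in $R^t\times R^t$ by restriction to $H_{W'}$ and by $\phi\mapsto(\Log_\phi\pi_{\fQ_a})_a$. Up to a fixed translation, our family is the image of $\mathrm{Frob}_\fQ\,\phi_j^{-1}$. By the \v Cebotarev theorem it is equidistributed in a coset of $\mathcal G$, and by reciprocity this coset lies in $\mathcal D^t$.

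The group $\mathcal G$ contains the inertia groups above the $\delta\q_a$, so it maps onto each of the two factors $R^t$. Conjugation by $g_w$ is trivial on the first factor and multiplies the second by $1+wu$. Therefore $\mathcal G\supset0\times wR^t$, and $|\mathcal G|\ge|\mathcal D|^t$. This proves the claim.

\emph{Choice of the primes.} On some subset of $\mathcal P_i$ of positive upper density, the numbers $\log_\fQ(\delta^{-1}\pi_\fQ)$, $\delta\neq1$, do not depend on $\fQ$. Take them as the coefficients of $\sigma_i$, and fix the coefficient of $1$ by $\aug\sigma_i=0$. By (\ref{rec}), $(\sigma_i,\sigma_i)\in\mathcal D$.

List these subsets, each one twice, as $\mathcal S_1,\dots,\mathcal S_{2r}$. We need one prime in each, with prescribed values in $\mathcal D$ for all mutual brackets. Call $\fQ\in\mathcal S_1$ \emph{bad for} $j>1$ if the primes of $\mathcal S_j$ having the prescribed bracket with $\fQ$ have density zero. If $t$ primes above distinct primes of $K$ are bad for $j$, the claim bounds the upper density of $\mathcal S_j$ by $(1-1/|\mathcal D|)^t$. So only finitely many primes are bad. Choose a prime of $\mathcal S_1$ that is bad for no $j$, and replace each $\mathcal S_j$ by the subset having the prescribed bracket with it. These subsets still have positive upper density, and we continue with $\mathcal S_2$. In the end (d) and (e) hold.

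Finally, define $\psi$ on the $V$-id\`eles of $K$ by (a). By (b) it kills the $V$-units of $K$. As $V$ generates $\Cl_K$, it is a character of $C_K$. \hfill$\square$

\textbf{(4) The representation given by the units.}

Let $Y=\bigoplus_{v\mid\infty}\Q[G/D_v]$, where $D_v$ is a decomposition group above the place $v$ of $K$. Let $e$ be the sum of the primitive central idempotents of $\Q[G]$ that do not kill $Y$. Define a right ideal $\mathcal I$ of $\Z[G]$ by $\mathcal I=\sum_{g\in H^+}(g-\sgn g)\Z[G]$ in the CM case, and $\mathcal I=\Z[G]$ otherwise. We claim that
\begin{equation}\label{idem}
(1-e)\,s_H\,\mathcal I=0 .
\end{equation}
Indeed, let $\mathcal V$ be a simple $\Q[G]$-module with $e\mathcal V=0$ and $\mathcal V^H\ne0$, and let $G_0$ be the kernel of the action. No $D_v$ fixes a nonzero vector. So $K$ is totally real, all complex conjugations act as $-1$, and the fixed field of $G_0$ is CM. The image of $H$ does not contain $-1$, so the fixed field of $HG_0$ is a CM subfield of $L$. We are thus in the CM case, and $H_0\subset HG_0$. Since a complex conjugation lies in $H^+\setminus H_0$, we get $s_Hg=\sgn(g)s_H$ on $\mathcal V$ for all $g\in H^+$. This proves (\ref{idem}).

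From now on put
$$r=\rk_pA_\tL+2|G|+2,\qquad \Xi_0=\mathcal O_\tL^\times\times\Z .$$
By Herbrand's unit theorem, $\Q\otimes\Xi_0\simeq Y$. We fix $G$-linear maps $\rho_0:\Xi_0\to\Z[G]^r$ and $\Theta_0:\Z[G]^r\to\Z[G]^r$ such that
\begin{equation}\label{cyclic}
\sum_{0\le i<r|G|}\Theta_0^{\,i}\,\rho_0(\Xi_0)\quad\text{spans}\quad e\,\Q[G]^r .
\end{equation}
To get them, write each isotypic component of $e\,\Q[G]^r$ as a direct sum of copies of a simple module. Let $\rho_0$ map the corresponding component of $Y$ onto the first copy, let $\Theta_0$ permute the copies cyclically, and clear denominators.

\medskip
{\large\bf II. Construction of the cyclic extension $F$}

Let $w$ be the number of roots of unity of $p$-power order in $\tL$. The construction depends on positive integers $d,k,n$, which are chosen in step (9). For now we require that $w\mid d$, that $p^k\ge|G|$, and that $q=p^{n-k}$ be a multiple of $pw$. The word \emph{bounded} means bounded independently of $d,k,n$ and of the auxiliary primes.

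\textbf{(5) The first $k$ layers.}

Apply Lemma 2 to $\tL/K$, with $p^n$ in place of $q$, with $V=S$, and with a single pair, for which $\phi=1$ and $\mathbf j=1$. Put $\xi=w(s_G-|G|)$ and take
$$\lambda=\sigma+w-\xi,\qquad\lambda'=\sigma+\xi .$$
We obtain primes $\fL,\fL'$ above primes $\ell,\ell'$ of $K$, elements $\pi,\pi'\in\tL^\times$, and a character $\chi_0:C_K\to\Z/p^n$. This character is split at $S$, totally ramified at $\ell,\ell'$, and unramified elsewhere. By (b), \emph{the $S$-units of $\tL$ are $p^n$th powers at all places above $\ell\ell'$.}

Let $F_k$ be the field cut out by $\chi_0\bmod p^k$, and write $M_k=MF_k$ for $K\subset M\subset\tL$. From now on $B=\tL_k$ and $B'=B(\mu_q)$. Then $\Delta=G\times\langle\gamma\rangle$, where $\chi_0(\gamma)=1$. Since $B/\tL$ is totally ramified above $\ell$, the number $w$ is the same for $B$ and $\tL$.

Extend $\log_\fL$ and $-\log_{\fL'}$ to the local multiplicative groups by the local components of $\chi_0$. For $x=\pi,\pi'$, the equality $\chi_0(\No_{\tL/K}x)=0$ reads $\aug\Log_\fL x=\aug\Log_{\fL'}x$. Together with (d) and (e), this gives
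\begin{equation}\label{first}
\Log_\fL\pi=\sigma,\quad\Log_{\fL'}\pi=\sigma+\xi,\quad\Log_\fL\pi'=\sigma+w-\xi,\quad\Log_{\fL'}\pi'=\sigma+w .
\end{equation}

\emph{An annihilator.} Let $A'$ be the quotient of $A_B$ by the classes of the primes above $\ell\ell'$. We show that $A'/TA'$ has bounded exponent. By (\ref{genus}), it embeds in the kernel of the Artin map on the $p$-part of
$$C_\tL\Big/\No\Big(U_B^\m\prod_{v\mid\ell\ell'}B_v^\times\Big).$$
In this group let $\theta,\theta'$ be the classes of local units at $\fL,\fL'$ with logarithm $1$, and put $\eta=\theta+\theta'$. The quotient by the $G$-span of $\theta,\theta'$ is a quotient of $A_\tL$. By (\ref{first}), the elements $\pi$ and $\pi'/\pi$ give the relations
$$\sigma\eta+\xi\theta'=0,\qquad(w-\xi)\eta=0 .$$
As $(1+s_G)(w-\xi)=w(1+|G|)$, this integer kills $\eta$ and $\xi\theta'$. An element of the span with trivial Artin symbol can be written $x\eta+y\theta'$ with $\aug y=0$, and then $y\xi=-w|G|y$. Hence $w^2|G|(1+|G|)\,|A_\tL|$ kills $A'/TA'$.

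By step (1), $A_B$ has $r-2$ generators over $\Lambda$. The determinant trick now gives $f\in\Z[T]$ killing $A'$, such that $f_0=f(0)$ is nonzero of bounded $p$-adic valuation. Multiplying $f$ by an integer prime to $p$, we arrange that it kills $\Cl_B^\m$ modulo the primes above $\ell\ell'$.

\emph{Generators.} Let $A^0\subset A_B$ be the image of the norm from $B'$. The quotient $A_B/A^0$ is a quotient of $\Gal(B'/B)$, so it is a product of at most two cyclic groups with trivial action of $\gamma$. Passing to the kernel of a surjection onto such a cyclic group adds at most one generator. So $A^0$ has $r$ generators over $\Lambda$. Represent them by primes $\p_1,\dots,\p_r$ of $B$, lying above distinct primes of $K$ outside $S\cup\{\ell,\ell'\}$ that are totally split in $B'$. Choose $\alpha_i\in B^\times$ with
$$\alpha_i\equiv1\bmod\m,\qquad(\alpha_i)=f\p_i\ \text{ away from }\ell\ell' .$$

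\emph{Units.} Put $\pi_0=\No_{\tL/K}\pi$, a generator of $\ell$, and identify $\Xi_0$ with $\mathcal O_\tL^\times\,\pi_0^\Z$. By (\ref{first}), $\Log_\fL\pi_0=\Log_{\fL'}\pi_0=0$. So every $\varepsilon\in\Xi_0$ is a local norm everywhere in $B/\tL$, and $\varepsilon=\No\beta$ by Hasse's theorem. Away from $\ell\ell'$ we can write $(\beta)=T\mathfrak d$ and $f\mathfrak d=(y)$. Let $m_1=2\,|(\mathcal O_\tL/m)^\times|$ and $\beta_\varepsilon=(\beta^fy^{-T})^{m_1}$. Since $\m$ splits in $B/\tL$, we get
$$\beta_\varepsilon\equiv1\bmod\m,\qquad\beta_\varepsilon\text{ is a unit away from }\ell\ell',\qquad\No_{B/\tL}\beta_\varepsilon=\varepsilon^{m_1f_0}.$$

Let $\Xi=\Xi_0\oplus\Z[G]^r$ be the $G$-submodule of $\tL^\times$ generated by $\Xi_0$ and the $\No_{B/\tL}\alpha_i$. The group $\tL^\times/\Xi_0$ is torsion free, so the valuations at the primes below the conjugates of the $\p_i$ show that $f_0$ kills the torsion of $\tL^\times/\Xi$. Now $\tL^\times$ is free abelian modulo torsion, and a $G$-linear map to $\Z[G]$ amounts to a homomorphism to $\Z$. Hence there is a $G$-linear map $\rho:\tL^\times\to\Z[G]^r$ with
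\begin{equation}\label{rho}
\rho=f_0\,\rho_0\ \text{ on }\Xi_0,\qquad\rho(\No_{B/\tL}\alpha_i)=f_0\,\Theta_0\mathsf b_i,
\end{equation}
where $(\mathsf b_i)$ is the standard basis.

\textbf{(6) Lifting the class $c$ to $L_k$.}

Choose a place $v_k$ of $F_k$ above each $v\in S$. For $K\subset M\subset\tL$ and $\mathbf x\in J_M$, let $\mathbf x^\sharp\in J_{M_k}$ be equal to $\mathbf x$ above the places $v_k$ and to $1$ elsewhere. This makes sense because $S$ splits in $F_k$. The ideal $\mathfrak a_k$ of $\mathbf c^\sharp$ has norm $\mathfrak a$.

\textbf{Lemma 3.} \emph{For a suitable choice of the $v_k$, the class of $T^3\mathfrak a_k$ lies in $\No_{B/L_k}(\mathcal IA^0)+T^4A_{L_k}$.}

\emph{Proof.} The element $\gamma$ lifts to a central element of $\Gal(B'/K)$. By Artin reciprocity it follows that
\begin{equation}\label{central}
TC_{L_k}\subset\No_{B'/L_k}C_{B'},\qquad TC_B\subset\No_{B'/B}C_{B'} .
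\end{equation}
This proves the lemma outside the CM case. Assume now that we are in the CM case.

Let $\Phi=(\Z/p^k)[G]$, with augmentation ideal $\Phi_0$. On the $S$-id\`eles of $\tL$, the map $\Log_\fL-\Log_{\fL'}$ kills the $S$-units. It therefore induces a $G$-linear surjection $C_\tL\to\Phi$, whose augmentation is $\chi_0\circ\No\bmod p^k$. Its class field $L^*$ contains $F_k$ and is Galois over $K$. As $\Phi$ is cohomologically trivial, $\Gal(L^*/K)=\Phi\rtimes G$.

A decomposition group above $v\in S$ meets $\Phi$ trivially, so it is conjugate to a subgroup of the complement $G$. Choose $v^*\mid v$ in $L^*$ with decomposition group inside $G$, and let $v_k$ be its restriction to $F_k$. The decomposition groups of the $gv^*$, $g\in G$, generate $G$ and fix $F_k$. Hence $\Gal(L^*/E_k)=\Phi_0\rtimes H_0$. The abelianization of this group is $(\Phi_0)_{H_0}\times H_0^{ab}$. On it $\gamma$ acts through conjugation by $1\in\Phi$, so that
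$$T(x,g)=(1-g,\,1).$$
The inertia groups above $\ell\ell'$ are the subgroups $(\Z/p^k)g$ of $\Phi$. They meet $\Phi_0$ trivially, so $L^*/E_k$ is unramified outside $S$.

The $S$-unit $s$ is a $p^n$th power above $\ell\ell'$. Its components outside $S$ thus form the norm of a unit id\`ele $\mathbf u$ of $E_k$ that is trivial above $S$. By (\ref{genus}), $s^\sharp+\mathbf u=T\mathbf b$ in $C_{E_k}$ for some $\mathbf b$. Let $(x,g)$ be the Artin symbol of $\mathbf b$. The symbol of $\mathbf u$ is trivial. The symbol of $s^\sharp$ has first coordinate $0$, since each place of $E_k$ above $v_k$ lies below a $G$-conjugate of $v^*$. So $1-g=0$ in $(\Phi_0)_{H_0}$. But the connecting map
$$H_0^{ab}\otimes\Z/p^k=H_1(H_0,\Z/p^k)\longrightarrow(\Phi_0)_{H_0},\qquad g\longmapsto\pm(1-g),$$
is injective. So the order $u$ of $g$ in $H_0^{ab}$ is prime to $p$, and $u\mathbf b$ is a norm from $B$.

Write $u\mathbf b=\No_{L_k/E_k}\mathbf b'$ and $\mathbf u=\No_{L_k/E_k}\mathbf u'$, with $\mathbf u'$ a unit id\`ele trivial above $S$. The class
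$$\mathbf a=u(\mathbf c^\sharp+\mathbf u')-T\mathbf b'\in C_{L_k}$$
has norm $u(\mathbf c^+)^\sharp$ in $C_{E_k}$, and this norm comes from $E_k^+$. By (\ref{central}) we have $T\mathbf a=\No_{B/L_k}\mathbf y$ for some $\mathbf y\in C_B$, and then $\sum_{g\in H^+}\sgn(g)\,g\mathbf y=0$. So $\mathbf y$ defines, modulo $\mathcal IC_B$, an element of $\hat H^{-1}(H^+,C_B\otimes\sgn)$.

By the Tate--Nakayama theorem, cup product with the fundamental class of $B/E_k^+$ maps $\hat H^{-3}(H^+,\Z\otimes\sgn)$ isomorphically onto this group. The element $\gamma$ commutes with $H^+$ and fixes the fundamental class, so it acts trivially on the group. Thus $T\mathbf y\in\mathcal IC_B$. By (\ref{central}), the class of $T^2\mathbf y$ lies in $\mathcal IA^0$. Its norm is the class of $T^3\mathbf a$, which proves the lemma. \hfill$\square$

We record the lemma as an equality of divisors of $L_k$:
\begin{equation}\label{lift}
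u\,T^3\mathfrak a_k=\No_{B/L_k}\Big(\sum_iz_i\p_i\Big)+T^4\mathfrak b+(y).
\end{equation}
Here $u$ is an integer prime to $p$, the $z_i$ lie in $\mathcal I[T]$, the divisor $\mathfrak b$ is prime to $m\ell\ell'$, and $y\in L_k^\times$ is congruent to $1$ modulo $\m$. Note that $y$ is prime to $\ell\ell'$.

\textbf{(7) The last $n-k$ layers.}

Let $V$ consist of $S$, of $\ell,\ell'$, and of the primes below the $\p_i$ and below the divisors $\mathfrak b$ attached to the various classes $c$. We apply Lemma 2 to $B/K$, $q$ and $V$. The $\phi_i$ are made from three kinds of elements of $\Gal(B'^{\,ab}/B')$, a group that we write additively.

$\bullet$ Let $\tau\in\Gal(\overline\Q/\tL)$ be an inertia element above $\ell$ with $\chi_0(\tau)=1$. It fixes $\mu_q$ and induces $\gamma$ on $B$. We let $T$ act on $\Gal(B'^{\,ab}/B')$ as conjugation by $\tau$ minus the identity, so that $\Log_{T\phi}=-\gamma^{-1}T\Log_\phi$. Put $\tau_k=\tau^{p^k}$. On $B^{ab}$ it is the Artin symbol of a local unit $\mathbf v$ above $\ell$. Since $T\tau_k=0$, the map $\Log_{\tau_k}$ has values in $\nu_kR$. It vanishes on elements prime to $\ell$.

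$\bullet$ Let $\varpi_i$ be a uniformizer at $\p_i$, seen as an id\`ele of $B$. It is the norm of an id\`ele of $B'$. Let $\varphi_i$ be the Artin symbol of that id\`ele.

$\bullet$ There are elements $\kappa_i$, trivial on $B^{ab}$, such that
\begin{equation}\label{kummer}
(\Log_{\kappa_i}x)_i\equiv w^2\rho(\No_{B/\tL}x)\pmod{TR^r}\qquad\text{for all }x\in B^\times .
\end{equation}
Indeed, the group $(\tL^\times\cap B'^{\times q})/\tL^{\times q}=H^1(B'/\tL,\mu_q)$ is killed by $w$, because $g_w$ is central in $\Gal(B'/\tL)$. By Kummer theory, $w$ times any homomorphism $\tL^\times\to\Z/q$ is the restriction of some $\log_\phi$. The commutator of $g_w$ with $\phi$ is trivial on $B^{ab}$, and its logarithm is $w\log_\phi$ up to a unit. Applying this to the components of $\rho$ gives (\ref{kummer}).

Now put
$$\phi_i=T^4(\kappa_i+T\varphi_i)+d\,\tau_k,\qquad\mathbf j_i=\varpi_i^{\,T^5}\,\mathbf v^d .$$
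The hypothesis on Hilbert symbols holds. Above $\ell$ they are tame symbols of two units. At a conjugate of $\p_i$ they are powers of $(\varpi,\varpi)=(\varpi,-1)$, for a uniformizer $\varpi$ of the completion of $K$. This symbol is trivial, because that completion contains $\mu_{pw}$. We take
$$\lambda_i=\gamma(\sigma_i+d)+d,\qquad\lambda_i'=\gamma^{-1}\sigma_i .$$
This pair lies in $\mathcal D$, since $w\mid d$, $\gamma$ is central, and $\gamma^*=\gamma^{-1}$. Lemma 2 yields primes $\fQ_i,\fQ_i'$, elements $\pi_i,\pi_i'$ and a character $\psi$. We call these $2r$ primes of $K$, and the primes above them, the \emph{new primes}.

\emph{Let $F/K$ be the cyclic extension cut out by $\chi=\chi_0+p^k\psi:C_K\to\Z/p^n$.}

It has degree $p^n$, contains $F_k$, and is split at $S$. It is totally ramified at $\ell,\ell'$, has ramification index $q$ at the new primes, and is unramified elsewhere. We extend $\gamma$ to the generator of $\Gal(\tL F/\tL)$ with $\chi(\gamma)=1$.

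Put $\Log_i'=\gamma^{-4}\Log_{\kappa_i+T\varphi_i}$ and $\Log'=(\Log_i')_i:B^\times\to R^r$. This map is $\Delta$-linear, it is congruent to (\ref{kummer}) modulo $T$, and
\begin{equation}\label{logphi}
\Log_{\phi_i}=T^4\Log_i'+d\Log_{\tau_k}.
\end{equation}

\textbf{(8) Relations in the class group of $\tL F$.}

Let $X=A_{LF}$, and let $I\subset X$ be generated by the primes ramified in $LF/L_k$. These primes are totally ramified there, so $\omega_kI=0$. Put $Z=X/(I+\nu_kX)$. Define $\tilde X,\tilde I,\tilde Z$ in the same way for $\tL$.

Let $\mathcal U\subset C_{L_k}$ be the image of the local units above $\ell\ell'$. By total ramification, $C_{L_k}=\No C_{LF}+\mathcal U$. Define a surjection
$$[\,\cdot\,]:C_{L_k}\to Z,\qquad[\No\mathbf x+\mathbf u]=\text{the class of }\mathbf x\quad(\mathbf u\in\mathcal U).$$
To see that it is well defined, suppose that $\No\mathbf x=\mathbf u\in\mathcal U$. We may change $\mathbf x$ by local units above $\ell\ell'$, hence $\mathbf u$ by $q$th powers. Since the residue fields are those of $L$, we may assume that $\mathbf u$ comes from $L$. Its Artin symbol in $LF/L$ is then killed by $p^k$, so a further change makes this symbol trivial. Thus $\mathbf u=\No_{LF/L}\mathbf y=\No_{LF/L_k}(\nu_k\mathbf y)$, and (\ref{genus}) gives $\mathbf x\in\nu_kC_{LF}$, as required.

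The map $[\,\cdot\,]$ kills the local multiplicative groups above $\ell\ell'$, the local norms at the new primes, and the components of $U^\m$ at all other places. In particular it is defined on divisors prime to $m$ and to the new primes. The same construction gives a $\Delta$-linear surjection $[\,\cdot\,]:C_B\to\tilde Z$, and the two maps are compatible with norms.

Let $\theta_i,\theta_i'\in\tilde Z$ be the images of local units at $\q_i,\q_i'$ with logarithm $1$, and put $\eta_i=\theta_i+\theta_i'$. Let $P=\Lambda[G]^r$, and define $\Lambda[G]$-linear maps $\mathbf p,\bet:P\to\tilde Z$ by $\mathbf p(\mathsf b_i)=[\p_i]$ and $\bet(\mathsf b_i)=\eta_i$. The map $\bet$ factors through $R^r$.

\emph{Relations given by the $\pi_i,\pi_i'$.} The extension $\tL F/B$ has character $\chi_B=p^{-k}\chi\circ\No_{B/K}$, with values in $\Z/q$. Extend $\log_{\fQ_i}$ and $-\log_{\fQ_i'}$ to the local multiplicative groups by the components of $\chi_B$. For $x=\pi_i,\pi_i'$, conditions (c) and (e) give
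$$\aug\Log_{\fQ_i}x-\aug\Log_{\fQ_i'}x=\chi_B(x\mathbf j_i)=\chi_B(\mathbf j_i)=d .$$
Since $\aug\lambda_i'=0$ and $\aug\lambda_i=2d$, condition (d) yields $\Log_{\fQ_i}\pi_i=\Log_{\fQ_i'}\pi_i'=\sigma_i+d$. Applying $[\,\cdot\,]$ to $\pi_i\mathbf j_i$ and to $\pi_i'\mathbf j_i$, we find
\begin{align}
T^5[\p_i]&=(\sigma_i+d)\,\theta_i+\gamma^{-1}\sigma_i\,\theta_i',\label{col}\\
T^5[\p_i]&=(\gamma(\sigma_i+d)+d)\,\theta_i+(\sigma_i+d)\,\theta_i'.\notag
\end{align}
Subtract $\gamma$ times the first line from the second. The unknown $\sigma_i$ disappears, and we are left with
\begin{equation}\label{R1}
T^6\,\mathbf p=-d\,\bet .
\end{equation}

\emph{Relations given by the $V$-units.} Let $x\equiv1\bmod\m$ be a $V$-unit of $B$. By (b), (\ref{logphi}) and $\nu_k\tilde Z=0$, its divisor satisfies $[(x)]=-T^4\bet(\Log'x)$.

Lift $\Log'\beta_\varepsilon$ to an element $x_\varepsilon\in P$, and let $\Theta$ be an endomorphism of $P$ such that $\Theta\mathsf b_i$ lifts $\Log'\alpha_i$. By (\ref{rho}) and (\ref{kummer}), the lifts can be chosen with
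\begin{equation}\label{modT}
x_\varepsilon\equiv w^2m_1f_0^2\,\rho_0(\varepsilon),\qquad\Theta\equiv w^2f_0\,\Theta_0\pmod T .
\end{equation}
Taking $x=\beta_\varepsilon$ and $x=\alpha_i$, we obtain
\begin{equation}\label{R2}
T^4\bet(x_\varepsilon)=0,\qquad f\,\mathbf p=-T^4\,\bet\circ\Theta .
\end{equation}

Consider finally the element $y\in L_k^\times$ of (\ref{lift}). Its image $\Log'y$ is fixed by $H$, so it equals $s_Hz'$ for some $z'\in R^r$. As $y$ is prime to $\ell$, we have $(\Log_{\phi_i}y)_i=T^4s_Hz'$. Up to $q$th powers, the components of $y$ at the new primes are therefore the norm of an id\`ele of $B$ with image $T^4\bet(z')$ in $\tilde Z$. Hence $[(y)]\in T^4Z$. With $z=(z_i)\in\mathcal IP$, equation (\ref{lift}) gives
\begin{equation}\label{R3}
u\,T^3[\mathfrak a_k]\in\No\,\mathbf p(z)+T^4Z .
\end{equation}

\textbf{(9) The class $c$ principalizes in $LF$.}

Since $S$ splits in $F$, the ideal $\mathfrak a_k$ is the norm of an ideal of $LF$ supported above $S$. Let $x\in X$ be the class of that ideal. Its image in $Z$ is $[\mathfrak a_k]$, and $\nu_nx$ is the extension of $c$ to $LF$. We check the hypotheses of Lemma 1.

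\emph{The chain.} By (\ref{R1}) and (\ref{R2}) we have $T^{10}\,\bet\circ\Theta=df\,\bet$. By induction on $i$,
$$T^{10(i+1)}\,\bet(\Theta^ix_\varepsilon)=0 .$$
Put $b_0=10r|G|$, and let $\tilde Z_0$ be the kernel of $T^{b_0}$ on $\tilde Z$. Let $P_0$ be the $\Lambda[G]$-span of the $\Theta^ix_\varepsilon$ with $i<r|G|$. Then $\bet(P_0)\subset\tilde Z_0$.

Put $e'=|G|e$, a central element of $\Z[G]$. By (\ref{cyclic}) and (\ref{modT}), the module $P_0+TP$ contains a bounded power of $p$ times $e'P$. Multiplying by $e'$, we get $p^je'P\subset P_0+Te'P$, for an integer $j$ that we can fix independently of $d,k,n$. So $D=\bet(e'P)$ satisfies $p^jD\subset\tilde Z_0+TD$, and by iteration
$$p^{10j}D\subset\tilde Z_0+T^{10}D .$$
\emph{We now fix $d=w|G|^2p^{10j}$.} By (\ref{idem}) we have $|G|s_Hz=e's_Hz$, so $|G||H|\,\No\bet(z)\in\No D$. Therefore $d\,\No\bet(z)\in\No\tilde Z_0+T^{10}Z$. Multiply (\ref{R3}) by $T^6$ and use (\ref{R1}). This gives $T^9[\mathfrak a_k]\in\No\tilde Z_0+T^{10}Z$. With $b=b_0+9$, it follows that
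\begin{equation}\label{H1}
T^bx\in I+T^{b+1}X+\nu_kX .
\end{equation}

\emph{The coinvariants.} The quotient of $\tilde Z$ by the span of the $\theta_i,\theta_i'$ is a quotient of $A'$, so it is killed by $f$. Modulo $T\tilde Z$, relations (\ref{R1}) and (\ref{col}) read $d\eta_i=0$ and $\sigma_i\eta_i+d\theta_i=0$. Hence $d^2f_0$ kills $\tilde Z/T\tilde Z$. Since $|H|X\subset\No\tilde X$, the integer $|H|d^2f_0$ kills $Z/TZ$. So we can fix $a$, independently of $k$ and $n$, with $h\mid p^a$ and
$$p^aX\subset I+TX+p^kX .$$
\emph{We now fix $k>a(b+1)$, with $p^k\ge|G|$.} Nakayama's lemma gives $p^aX\subset I+TX$. Then $\nu_kX\subset(p,T)^kX\subset I+T^{b+1}X$, and (\ref{H1}) becomes $T^bx\in I+T^{b+1}X$.

\emph{The order of $x$ modulo $T$.} Recall that $\mathfrak a^h=(\alpha_0)$, with $\alpha_0\equiv1\bmod\m$. The $S$-unit $\alpha_0$ is a $p^n$th power above $\ell\ell'$. It is fixed by $\gamma$ and prime to $\ell$, so $\Log_{\phi_i}\alpha_0=0$ by (\ref{logphi}). By (b), it is a $q$th power at the new primes. It is thus the norm of a local unit at every prime ramified in $LF/L$. So $hx$ has trivial image in $C_L/\No U^\m_{LF}$, and (\ref{genus}) gives $hx\in TX$.

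By step (1), $X$ has $\rk_pA_L+(2r+2)[L:K]$ generators over $\Lambda$. \emph{We finally fix $n$ large enough for Lemma 1, with $pw\mid p^{n-k}$.} The parameters $d,k,n$ have been fixed in this order, using only bounds that do not depend on the auxiliary primes. So steps (5) to (8) can be carried out with these values. Lemma 1 then gives $\nu_nx=0$, for all the classes $c$ at once. This proves part (i) of the Main Theorem.

\textbf{(10) No other class principalizes.}

Part (ii) concerns only the CM case. Fix a finite place $v_0$ of $K$, and let $w_0$ be the number of roots of unity in a completion of $E$ above $v_0$. Let $\Omega_0/K$ be a finite Galois extension containing $\tL(\mu_{w_0})$ and all abelian extensions of $E$ of exponent dividing $w_0$ that are unramified outside $w_0$. Suppose that $S$ contains $v_0$, the places below $\m$, the places ramified in $L$, and primes whose Frobenius classes cover $\Gal(\Omega_0/K)$.

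We may replace $F'$ by its Galois closure over $K$. It is totally real, and $F'\cap\Omega_0=K$. So $EF'$ is a CM field with $EF'\cap\Omega_0=E$. Its roots of unity have order dividing $w_0$, and hence lie in $E$.

Suppose that the class of $\mathbf c\in J_L$ principalizes in $LF'$. Taking norms, we get $\No_{L/E}\mathbf c=\alpha\,\No\mathbf u$, with $\alpha\in(EF')^\times$ and $\mathbf u\in U^\m_{LF'}$. Put $t=\alpha/\bar\alpha$. For $g\in\Gal(EF'/E)$, the element $\alpha^{g-1}$ is a unit, so $t^{g-1}$ is a root of unity. Thus $E(t)/E$ is abelian of exponent dividing $w_0$. Moreover $t^{w_0}\in E$ generates the $w_0$th power of an ideal of $E$, so $E(t)/E$ is unramified outside $w_0$. Hence $t\in E$. By Hilbert's Theorem 90, $\alpha=s\alpha^+$ with $s\in E^\times$ and $\alpha^+\in E^+F'$.

We examine the id\`ele $s^{-1}\No_{L/E}\mathbf c=\alpha^+\No\mathbf u$ above each place $v$ of $K$. If $v\in S$, then $F'$ embeds in $K_v$, so the component above $v$ lies in $J_{E^+}\No_{L/E}U_L^\m$. If $v\notin S$, the divisor of this component is invariant under complex conjugation. Since $v$ is unramified in $L$ and prime to $\m$, the same conclusion holds. Therefore $\mathbf c\in\mathcal JU_L^\m$. This completes the proof of the Main Theorem.

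\medskip
{\large\bf III. Proofs of the complement and of the corollaries}

\emph{Complement.} The field $F$ of step (7) is ramified at $2r+2$ primes, which is the stated upper bound.

For the lower bound, put $M=LF$ and $\Gamma=\Gal(M/L)$. Let $\mathcal R_M$ be the group of invertible residues modulo $\m$ (signs included), taken modulo $p$th powers. Since $\m$ splits, $\mathcal R_M\simeq\mathcal R_L\otimes\Z[\Gamma]$. Principalization implies that the image $\mathcal E$ of $\mathcal O_M^\times$ in $\mathcal R_M$ contains the diagonal copy of $\mathcal R_L$. As $\Gamma$ is cyclic,
$$\dim\mathcal R_L\le\dim\mathcal E^\Gamma=\dim\mathcal E_\Gamma\le\rk_p(\mathcal O_M^\times)_\Gamma\le\rk_p\mathcal O_L^\times+\rk_pH^1(\Gamma,\mathcal O_M^\times).$$
The group $H^1(\Gamma,\mathcal O_M^\times)$ consists of the invariant principal ideals of $M$ modulo the principal ideals of $L$. Its $p$-rank is therefore at most $\rk_p\Cl_L+t[L:K]$. We conclude with $\rk_p\Cl_L^\m\le\dim\mathcal R_L+\rk_p\Cl_L$.

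\emph{Corollary 1.} Apply part (i) with $K=\Q$, putting the prime factors of the given integer in $S$. A tamely ramified abelian field has squarefree conductor.

\emph{Corollary 2.} Part (i) shows that (a) implies (b), and (b) implies (c). Suppose that we are in the CM case. For odd $p$, the field $E$ has a $\Z_p$-extension on whose Galois group complex conjugation acts by $-1$. Its characters are trivial on $J_{E^+}$, and only finitely many of them are trivial on $\No_{L/E}J_L$. So some nontrivial ray class character of $L$ kills $\mathcal J$. For its conductor $\m$ we have $\Capi^\m_{L/K}\ne\Cl_L^\m$, and (c) fails by part (ii).

\emph{Corollary 3.} A finitely generated ideal comes from a finite extension $L$ of $K$ inside $\mathcal L$, and $L/K$ is not in the CM case. The field $LF$ given by part (i) is contained in $\mathcal L$.

\end{document}
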